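% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\nologo
\NoBlackBoxes

\topmatter
\title Removing parallel tangents from a link by triangle moves
\endtitle
\endtopmatter

\document

Must a closed space curve have two parallel tangent lines? Steinhaus
conjectured that it must, and counterexamples were found by Segre [Se]
and Porter [Po]. Such curves are now called skew loops; see [Gh, GS].
Answering a question of Adams, Wu [Wu, Theorem 7] proved that every
tame link can be isotoped, within any given neighborhood, to a smooth
link with no parallel or antiparallel tangents. This note gives a short
proof of Wu's theorem, which appears as Theorem 4 below.

The only earlier proof we know is Wu's. We keep his plan of threading
the edge directions of a polygonal link onto spherical curves which
embed in the projective plane, and his observation that short extra
edges at the vertices do not change the link type [Wu, Lemmas 3 and 1].
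Wu then integrates the spherical curves. Most of his work goes into
choosing the speed so that the resulting curves close up and acquire no
new knotting. The new point here is that it suffices to follow the
spherical curves approximately, with a polygon. This can be done by
triangle moves, which keep the link closed and preserve its type
automatically. The error is harmless because the condition we need is
open, and the final smoothing leaves the set of tangent directions
unchanged. The tangent indicatrix of a polygon, used below, is a known
construction; see the account of Banchoff's work in [A+]. The proof of
Lemma 2 adapts the usual argument for the homogeneity of a connected
manifold, as in [Mi, \S4].

All links are oriented, and $S^2$ is the unit sphere in $\Bbb R^3$. A
smooth link is a $C^\infty$ embedding of finitely many circles. If $N$
is an open set, an {\it isotopy in $N$\/} is an ambient isotopy
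supported in $N$. A polygonal link is {\it generic\/} if each component
has at least four vertices and no four vertices of the link are
coplanar. In particular, no two of its edges are parallel or
antiparallel. We use the following standard facts about links in $N$.

(a) A tame link is isotopic in $N$ to a polygonal link [Bi, Mo], which
can be made generic by subdividing and moving the vertices slightly.

(b) If a triangle in $N$ meets a polygonal link exactly in an edge,
which is a side of the triangle, then replacing that edge by the other
two sides is realized by an isotopy in $N$. This is a {\it triangle
move}.

(c) Two properly embedded arcs in a round ball, which have the same
endpoints and lie in the same equatorial disk, are ambient isotopic rel
the boundary of the ball. This follows from the planar Schoenflies
theorem.

(d) Smooth links in $N$ form an open set in the $C^1$ topology, and a
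smooth path of such links extends to an isotopy in $N$ [Hi, Theorems
2.1.4 and 8.1.3].

\medskip

The {\it direction list\/} of a polygonal knot is the cyclic list of the
unit vectors along its edges. To {\it enlarge\/} a cyclic list is to
insert finitely many points of $S^2$ into it, at any places.

\proclaim{Lemma 1} Let $L$ be a generic polygonal link in an open set
$N$, and enlarge the direction lists of its components in any way. For
every $\epsilon>0$, the link $L$ is isotopic in $N$ to a generic
polygonal link whose direction lists agree with the enlarged lists,
term by term, to within $\epsilon$.
\endproclaim

\demo{Proof} It suffices to treat one insertion, since $k$ insertions
can be made in succession with error less than $\epsilon/k$ each. So
suppose that $q$ is inserted just before the direction $p$ of the edge
$e=[v,w]$. Choose $\delta>0$ so small that the $\delta$-neighborhood of
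$e$ lies in $N$ and misses all edges disjoint from $e$, and that the
direction of $w-x$ is within $\epsilon$ of $p$ whenever $|x-v|<\delta$.

The points $x$ for which $0<|x-v|<\delta$ and the direction of $x-v$ is
within $\epsilon$ of $q$ form a nonempty open set. Choose such an $x$
on no plane through three vertices of $L$. The triangle $vxw$ lies in
the $\delta$-neighborhood of $e$. Its plane contains no vertex of $L$
other than $v$ and $w$, so it meets the two edges adjacent to $e$ only
at these points. Hence the triangle meets $L$ exactly in $e$, and the
move replacing $e$ by $[v,x]\cup[x,w]$ gives the required link.
\qed\enddemo

A cyclic list of points of $S^2$, with consecutive points neither equal
nor antipodal, determines a {\it spherical polygon}, whose sides are the
shorter great arcs joining consecutive points. A finite family of
spherical polygons is {\it skew\/} if these polygons and their antipodal
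images are all simple and mutually disjoint. {\it A skew family remains
skew when its vertices are moved slightly.} Indeed, disjoint sides stay
disjoint by compactness, while two consecutive sides, being shorter than
$\pi$, meet only at their common vertex as long as the angle between
them is nonzero.

\proclaim{Lemma 2} Suppose that finitely many cyclic lists of points of
$S^2$ are given, and that no two of all their entries are equal or
antipodal. Then they can be enlarged to the vertex lists of a skew
family of spherical polygons.
\endproclaim

\demo{Proof} Let $\Delta$ be a triangular region in an open hemisphere,
and let $x,y$ be interior points of $\Delta$. Identify $\Delta$ with a
flat triangle by central projection, so that great arcs become segments.
Define $g:\Delta\to\Delta$ to fix $\partial\Delta$, send $x$ to $y$, and
be affine on each of the three triangles spanned by $x$ and a side of
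$\Delta$. Extend $g$ to $-\Delta$ by $g(-u)=-g(u)$, and to the rest of
$S^2$ by the identity. Let $G$ be the group generated by all such
homeomorphisms. Its elements commute with the antipodal map and take
great arcs to finite unions of great arcs. Thus, after subdivision, they
take skew families to skew families.

Let $n$ be the total number of entries in the lists. The group $G$ acts
on
$$
X=\{(x_1,\dots,x_n)\in (S^2)^n \mid x_i\ne\pm x_j \text{ for } i\ne j\}.
$$
Its orbits are open, because the $x_i$ can be moved independently inside
small triangles $\Delta_i$ such that all the $\pm\Delta_i$ are disjoint.
Also $X$ is connected, being the complement in $(S^2)^n$ of finitely many
closed submanifolds of codimension two. Hence $G$ acts transitively.

Now draw disjoint triangles in the open upper hemisphere, one for each
list. Their boundaries form a skew family. On each boundary mark, in
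cyclic order, one point for each entry of its list. Some element of $G$
takes every marked point to the corresponding entry. The image of the
family, subdivided so that these entries are vertices, is the required
skew family.
\qed\enddemo

The {\it indicatrix\/} of a generic polygonal link is the family of
spherical polygons determined by the direction lists of its components.

\proclaim{Lemma 3} Let $L$ be a generic polygonal link in an open set
$N$. If its indicatrix is skew, then $L$ is isotopic in $N$ to a smooth
link with no parallel or antiparallel tangents.
\endproclaim

\demo{Proof} We treat all components simultaneously. Parametrize a
component with vertices $v_i$ by the periodic map
$\alpha:\Bbb R\to\Bbb R^3$ which has $\alpha(i)=v_i$ and constant
velocity $e_i=v_{i+1}-v_i$ on $(i,i+1)$. By a {\it kernel\/} we mean a
smooth even function $\phi\ge0$ of integral $1$ which vanishes outside
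$[-\frac12,\frac12]$. The convolution $\beta=\phi*\alpha$ is a smooth
closed curve, and for $|t|\le\frac12$ we have
$$
\beta'(i+t)=(1-\psi(t))\,e_{i-1}+\psi(t)\,e_i,
\qquad \psi(t)=\int_{-1/2}^t\phi(u)\,du. \tag{$*$}
$$
The linearly independent vectors $e_{i-1},e_i$ both have value $1$ under
some linear function. This function increases at unit rate along
$\beta$ on $[i-\frac12,i+\frac12]$, so $\beta$ embeds that interval.

First we round the corners. Center disjoint balls $B_i\subset N$ at the
vertices, so small that each meets $L$ in two radii and contains no
midpoint of an edge. Take a kernel $\phi_0$ supported in
$[-\delta,\delta]$. Convolution with a kernel preserves affine
functions, so $\beta_0=\phi_0*\alpha$ agrees with $\alpha$ outside the
intervals $[i-\delta,i+\delta]$. On such an interval its values are
averages of points of $\alpha([i-2\delta,i+2\delta])$. For small
$\delta$ they therefore lie in the interior of $B_i$ and in the plane of
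the two edges at $v_i$. Thus each corner $L\cap B_i$ has been replaced
by an embedded arc in the same equatorial disk. The curves $\beta_0$
form a smooth link, which is isotopic to $L$ in $N$ by (c).

Next take a kernel $\phi_1$ which is positive on $(-\frac12,\frac12)$,
and put $\phi_s=(1-s)\phi_0+s\phi_1$. By (d), for small $s>0$ the curves
$\beta_s=\phi_s*\alpha$ still form a smooth link isotopic to $L$ in $N$.
The function $\psi$ in $(*)$ now increases strictly from $0$ to $1$. So
on $[i-\frac12,i+\frac12]$ the unit tangent of $\beta_s$ runs injectively
along the side of the indicatrix from $e_{i-1}/|e_{i-1}|$ to $e_i/|e_i|$.
Since the indicatrix is skew, the unit tangents at two distinct points
of this link are neither equal nor antipodal.
\qed\enddemo

In the theorem we regard $S^3$ as $\Bbb R^3\cup\{\infty\}$.

\proclaim{Theorem 4 (Wu)} Let $N$ be any neighborhood of a tame link $L$
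in $S^3$. Then $L$ is isotopic in $N$ to a smooth link in
$N\cap\Bbb R^3$ having no parallel or antiparallel tangents.
\endproclaim

\demo{Proof} After moving $L$ off $\infty$ and shrinking $N$, we may
assume that $N$ is an open subset of $\Bbb R^3$. By (a) we may also
assume that $L$ is a generic polygonal link. By Lemma 2, its direction
lists can be enlarged to the vertex lists of a skew family $C$. By
Lemma 1, $L$ is isotopic in $N$ to a generic polygonal link $L'$ whose
indicatrix is as close to $C$ as we like, vertex by vertex. When it is
close enough, it is skew. Now apply Lemma 3 to $L'$.
\qed\enddemo

\remark{Remark} Wu's construction also gives nowhere vanishing
curvature, although his theorem does not assert this. Our curves
$\beta_s$ have zero curvature at the parameters $i+\frac12$, but one more
convolution removes these zeros. Let $\phi$ be the convolution of
$\phi_s$ with a kernel supported in $[-\eta,\eta]$, where $\eta<\frac14$.
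Then $\phi>0$ on $[-\frac12,\frac12]$. On $J_i=[i-\frac14,i+\frac54]$ the
velocity of $\phi*\alpha$ is $ae_{i-1}+be_i+ce_{i+1}$, where
$$
a+b+c=1,\qquad (c-a)'(t)=\phi(t-i-1)+\phi(t-i)>0.
$$
The three edge vectors are independent by genericity, so the velocity
traces a regular embedded arc in a plane missing the origin. Hence on
$J_i$ the curvature is nonzero and no two tangent lines are parallel.
This covers all pairs of parameters at distance at most $\frac12$ on the
same component. As $\eta\to0$, the new curves tend to $\beta_s$ in the
$C^1$ topology. For small $\eta$, the remaining pairs therefore have
nonparallel tangent lines by compactness, and the isotopy class in $N$
is unchanged by (d).
\endremark

\Refs
\widestnumber\key{Wu}

\ref\key A+ \by C. Adams, D. Collins, K. Hawkins, C. Sia, R. Silversmith
and B. Tshishiku \paper Duality properties of indicatrices of knots
\paperinfo arXiv:1205.5248 \endref

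\ref\key Bi \by R. H. Bing \paper Locally tame sets are tame
\jour Ann. of Math. \vol 59 \yr 1954 \pages 145--158 \endref

\ref\key Gh \by M. Ghomi \paper Shadows and convexity of surfaces
\jour Ann. of Math. \vol 155 \yr 2002 \pages 281--293 \endref

\ref\key GS \by M. Ghomi and B. Solomon \paper Skew loops and quadric
surfaces \jour Comment. Math. Helv. \vol 77 \yr 2002 \pages 767--782
\endref

\ref\key Hi \by M. W. Hirsch \book Differential Topology
\publ Springer \yr 1976 \endref

\ref\key Mi \by J. Milnor \book Topology from the Differentiable
Viewpoint \publ University Press of Virginia \yr 1965 \endref

\ref\key Mo \by E. E. Moise \paper Affine structures in 3-manifolds
VIII. Invariance of the knot-types; local tame imbedding
\jour Ann. of Math. \vol 59 \yr 1954 \pages 159--170 \endref

\ref\key Po \by J. R. Porter \paper A note on regular closed curves in
$E^3$ \jour Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.
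\vol 18 \yr 1970 \pages 209--212 \endref

\ref\key Se \by B. Segre \paper Sulle coppie di tangenti fra loro
parallele relative ad una curva chiusa sghemba \inbook Hommage au
Professeur Lucien Godeaux \publ Librairie Universitaire
\publaddr Louvain \yr 1968 \pages 141--167 \endref

\ref\key Wu \by Y.-Q. Wu \paper Knots and links without parallel
tangents \jour Bull. London Math. Soc. \vol 34 \yr 2002 \pages 681--690
\finalinfo Numbering follows arXiv:math/9912050 \endref

\endRefs

\enddocument
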